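\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\def\K{{\mathbb{K}}}
\def\F{{\mathbb{F}}}
\def\A{{\mathcal{A}}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}

\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the multiple deletion theorem for hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The multiple deletion theorem (MDT) of Abe and Terao gives conditions under which an arrangement stays free when several hyperplanes are removed together. We prove it over any field from Saito's criterion alone, with no induction and no multiarrangements. Cramer's rule supplies one derivation for each deleted hyperplane, and evaluation at a single point completes these derivations to a basis. Their multiple addition theorem (MAT2) and multiple restriction theorem (MRT) also receive short direct proofs.
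\end{abstract}

\section{Introduction}

Fix a field $\K$, and put $V=\K^\ell$ and $S=\K[x_1,\ldots,x_\ell]$. By an \textbf{arrangement} we mean a finite set $\A$ of hyperplanes $H=\ker\alpha_H$ with $\alpha_H\in V^*$. Its \textbf{logarithmic derivation module} is
$$
D(\A):=\{\theta\in\Der S\mid \alpha_H \mbox{ divides } \theta(\alpha_H) \mbox{ for all } H\in\A\}.
$$
It contains the Euler derivation $\theta_E:=\sum_i x_i\partial_{x_i}$. A derivation has degree $d$ if its coefficients are homogeneous of degree $d$. When $D(\A)$ has a homogeneous $S$-basis, $\A$ is called \textbf{free}, and the degrees of the basis are the \textbf{exponents} $\exp(\A)$. The notation $(1,d_2,\ldots,d_\ell)_\le$ indicates that $d_2\le\cdots\le d_\ell$. Let $L(\A)$ be the set of intersections of hyperplanes of $\A$. For $X\in L(\A)$ we write
$$
\A_X:=\{H\in\A\mid X\subset H\},\qquad \A^X:=\{H\cap X\mid H\in\A\setminus\A_X\}.
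$$

Terao's addition-deletion theorem \cite{T} allows one to add or remove a hyperplane $H$ without losing freeness, provided that $\A^H$ is free with suitable exponents. The multiple addition theorem (MAT) of Abe, Barakat, Cuntz, Hoge and Terao \cite{ABCHT} adds several hyperplanes together, and asks only for the cardinalities of the restrictions. Abe and Terao found the counterpart for deletion, which is our main subject.

\begin{theorem}[MDT, \cite{AT}, Theorem 1.3]
Let $\A$ be free with $\exp(\A)=(1,d_2,\ldots,d_\ell)_\le$, and let $2\le q\le\ell$. Take $H_j=\ker\alpha_j\in\A$ for $2\le j\le q$, and put $\A':=\A\setminus\{H_2,\ldots,H_q\}$. Suppose that
\begin{itemize}
\item[(1)] $|\A|-|\A^{H_j}|=d_j$ for $2\le j\le q$,
\item[(2)] $X:=H_2\cap\cdots\cap H_q$ has codimension $q-1$, and
\item[(3)] no hyperplane of $\A'$ contains $X$.
\end{itemize}
Then there are derivations $\eta_j$ of degree $d_j-1$ and $\varphi_i$ of degree $d_i$ such that
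\begin{align*}
&\theta_E,\ \eta_2,\ldots,\eta_q,\ \varphi_{q+1},\ldots,\varphi_\ell &&\mbox{is a basis for } D(\A'),\\
&\theta_E,\ \alpha_2\eta_2,\ldots,\alpha_q\eta_q,\ \varphi_{q+1},\ldots,\varphi_\ell &&\mbox{is a basis for } D(\A).
\end{align*}
In particular, $\A'$ is free and $\exp(\A')=(1,d_2-1,\ldots,d_q-1,d_{q+1},\ldots,d_\ell)$.
\label{MDT}
\end{theorem}

In \cite{AT} it is also assumed that $d_2>1$, and (3) takes the form $X\not\subset\bigcup_{K\in\A'}K$, which implies our (3). The same paper contains two companion results.

\begin{theorem}[MAT2, \cite{AT}, Theorem 1.4]
Let $\A'$ be free with $\exp(\A')=(1,d_2,\ldots,d_\ell)_\le$, and let $2\le q\le\ell$. Take hyperplanes $H_j=\ker\alpha_j$ for $q\le j\le\ell$, and put $\A:=\A'\cup\{H_q,\ldots,H_\ell\}$. Suppose that
\begin{itemize}
\item[(1)] $|\A'|-|(\A'\cup\{H_j\})^{H_j}|=d_j$ for $q\le j\le\ell$,
\item[(2)] $X:=H_q\cap\cdots\cap H_\ell$ has codimension $\ell-q+1$, and
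\item[(3)] no hyperplane of $\A'$ contains $X$.
\end{itemize}
Then $D(\A')$ has a basis $\theta_E,\varphi_2,\ldots,\varphi_{q-1},\eta_q,\ldots,\eta_\ell$ of degrees $1,d_2,\ldots,d_\ell$ with $\varphi_i\in D(\A)$ and $\eta_j\in D(\A\setminus\{H_j\})$. The arrangement $\A$ is free, and $\exp(\A)=(1,d_2,\ldots,d_{q-1},d_q+1,\ldots,d_\ell+1)$.
\label{MAT2}
\end{theorem}

\begin{theorem}[MRT, \cite{AT}, Theorem 1.5]
Let $\A$ be free with $\exp(\A)=(1,d_2,\ldots,d_\ell)_\le$, and let $X\in L(\A)$ have codimension $k<\ell$. The equality $|\A^X|=1+d_{k+2}+\cdots+d_\ell$ holds exactly when $\A^X$ is free with exponents $(1,d_{k+2},\ldots,d_\ell)$.
\label{MRT}
\end{theorem}

The proof of MDT in \cite{AT}, which is the only proof of the full statement known to us, is an induction on $q$. Each step passes to a multiarrangement by Ziegler's restriction theorem \cite{Z1}, exchanges a basis element there, and returns through the Euler exact sequence. A separate argument rules out the case in which the exchange is impossible.

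The aim of this article is to replace all of this by a direct construction. We obtain each $\eta_j$ by Cramer's rule, independently of the others. At a general point of $X$, the $\eta_j$ span $V/X$, while $\theta_E$ and $\ell-q$ members of the given basis for $D(\A)$ span $X$. Hence these $\ell$ derivations are independent, and a count of degrees shows that they form a basis.

Several ingredients have precedents. The derivations $\eta_j$ are known: Abe \cite[Theorem 1.4]{A} constructed them from Ziegler's theorem, following \cite{AT}, and Abe and Denham \cite[\S3]{AD} obtained them by sheaf cohomology. Abe and Faenzi \cite[\S2.4]{AF} use several of them together to give a free resolution of $D(\A')$. Evaluation at a general point of $X$ goes back to \cite{ABCHT} and is used in \cite{AT}. What we contribute is the elementary formula (\ref{eta}) for $\eta_j$, and the observation that one evaluation then yields the whole basis.

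In \S2 we recall Saito's criterion and deduce three lemmas from it. Theorems \ref{MDT} and \ref{MAT2} are proved in \S3, and Theorem \ref{MRT} in \S4. The proof of MDT consists of Lemmas \ref{values} and \ref{cramer} and the first proof in \S3.

\section{Preliminaries}

Put $Q(\A):=\prod_{H\in\A}\alpha_H$. We call $\det(\theta_i(x_j))$ the determinant of the derivations $\theta_1,\ldots,\theta_\ell$.

\begin{theorem}[Saito's criterion, \cite{S}; see \cite{OT}, Chapter 4]
The determinant of any $\ell$ elements of $D(\A)$ is divisible by $Q(\A)$. They form a basis for $D(\A)$ if and only if it lies in $\K^\times Q(\A)$.
\label{Saito}
\end{theorem}

Thus the exponents of a free arrangement add up to $|\A|$. Also, if $\ell$ homogeneous elements of $D(\A)$ have non-zero determinant, then their degrees add up to at least $|\A|$, with equality exactly when they form a basis.

We use two more standard facts. First, if $\A\neq\emptyset$ is free, then a homogeneous basis can be chosen to begin with $\theta_E$, because $\theta\mapsto(\theta(\alpha_H)/\alpha_H)\theta_E$ is a graded projection of $D(\A)$ onto $S\theta_E$ for any $H\in\A$. Second, each $\theta\in D(\A)$ preserves the ideal of any $X\in L(\A)$, and so restricts to a derivation $\theta|_X$ on $X$. Restricting the relations $\alpha_H\mid\theta(\alpha_H)$ to $X$ shows that $\theta|_X\in D(\A^X)$.

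To include finite fields, we allow points to have coordinates in an infinite field $\F\supset\K$, and identify subspaces of $V$ with their $\F$-spans. Polynomials and derivations remain defined over $\K$. The value of $\theta$ at a point $p$ is the vector $\theta|_p:=(\theta(x_1)(p),\ldots,\theta(x_\ell)(p))$, so that $\alpha(\theta|_p)=\theta(\alpha)(p)$ for $\alpha\in V^*$. Every non-zero $X\in L(\A)$ has a \textbf{general point}, that is, a point $p\neq0$ lying on no hyperplane of $\A\setminus\A_X$.

\begin{lemma}
Let $\A$ be free with $\exp(\A)=(1,d_2,\ldots,d_\ell)_\le$, and let $p$ be a general point of $X\in L(\A)$, where $\codim X=k<\ell$. There are homogeneous $\varphi_{k+2},\ldots,\varphi_\ell\in D(\A)$ with $\deg\varphi_i\le d_i$ such that the values of $\theta_E,\varphi_{k+2},\ldots,\varphi_\ell$ at $p$ form a basis for $X$.
\label{values}
\end{lemma}

\noindent
\textbf{Proof}.
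Every element of $D(\A)$ has its value at $p$ in $X$. Conversely, let $v\in X$ have coordinates in $\K$, and put $\partial_v:=\sum_i v_i\partial_{x_i}$. Then $Q(\A\setminus\A_X)\partial_v$ lies in $D(\A)$, and its value at $p$ is a non-zero scalar times $v$. So the values of a homogeneous basis $\theta_E,\theta_2,\ldots,\theta_\ell$ span $X$. Complete $\theta_E|_p=p\neq0$ to a basis for $X$ using $\ell-k-1$ of the $\theta_i|_p$, and list these $\theta_i$ by increasing degree.\owari
\medskip

Now let $H\in\A$, and choose coordinates with $\alpha_H=x_1$. Identify the coordinate ring of $H$ with $\K[x_2,\ldots,x_\ell]\subset S$, and write $\overline f:=f(0,x_2,\ldots,x_\ell)$. Each $Y\in\A^H$ is cut out on $H$ by exactly $|\A_Y|-1$ hyperplanes of $\A\setminus\{H\}$. Hence
\begin{equation}
B(\A,H):=\frac{\overline{Q(\A\setminus\{H\})}}{Q(\A^H)}
=c\prod_{Y\in\A^H}\alpha_Y^{|\A_Y|-2}\qquad(c\in\K^\times)
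\label{B}
\end{equation}
is a polynomial of degree $|\A|-|\A^H|-1$. It is known as \textbf{Terao's polynomial} \cite{T}.

\begin{lemma}
If $\A$ is free and $H\in\A$, then there is $\eta\in D(\A\setminus\{H\})$ of degree $|\A|-|\A^H|-1$ with $\eta(\alpha_H)\equiv B(\A,H)$ modulo $\alpha_H$.
\label{cramer}
\end{lemma}

\noindent
\textbf{Proof}.
Take a homogeneous basis $\theta_1,\ldots,\theta_\ell$ for $D(\A)$, scaled to have determinant $Q(\A)$. Let $C_i$ be the cofactor of the entry $\theta_i(x_1)$. By Cramer's rule,
\begin{equation}
\sum_{i=1}^\ell C_i\theta_i=Q(\A)\,\partial_{x_1}.
\label{rule}
\end{equation}
Up to sign, $\overline{C_i}$ is the determinant of the $\ell-1$ derivations $\theta_s|_H\in D(\A^H)$ with $s\neq i$. So $Q(\A^H)$ divides $\overline{C_i}$ by Theorem \ref{Saito}. Define
\begin{equation}
\eta:=\frac1{x_1}\sum_{i=1}^\ell\frac{\overline{C_i}}{Q(\A^H)}\,\theta_i.
\label{eta}
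\end{equation}
Then $x_1\eta\in D(\A)$. By (\ref{rule}), the derivation $Q(\A^H)x_1\eta=\sum_i\overline{C_i}\theta_i$ vanishes modulo $x_1$. Since $x_1\nmid Q(\A^H)$, it follows that $\eta$ has polynomial coefficients. For $K\in\A\setminus\{H\}$, the form $\alpha_K$ divides $x_1\eta(\alpha_K)$, hence it divides $\eta(\alpha_K)$. Thus $\eta\in D(\A\setminus\{H\})$, and its degree is read off from (\ref{rule}) and (\ref{eta}). Finally, each $\theta_i(x_1)/x_1$ is a polynomial, so modulo $x_1$ we have
$$
Q(\A^H)\,\eta(x_1)=\sum_{i}\overline{C_i}\,\frac{\theta_i(x_1)}{x_1}
\equiv\sum_{i}C_i\,\frac{\theta_i(x_1)}{x_1}=Q(\A\setminus\{H\}).
$$
By (\ref{B}), this is the last assertion.\owari
\medskip

The quotients $\overline{C_i}/Q(\A^H)$ have appeared in another guise. They are the residues along $H$, in the sense of Abe and Murai \cite[\S2]{AM}, of the logarithmic forms dual to the $\theta_i$. That such residues are polynomials goes back to Ziegler \cite{Z2}. Relations among logarithmic derivations obtained from maximal minors are studied by Chu \cite{C}.

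The last lemma is classical, and is needed only for MAT2.

\begin{lemma}[\cite{T}]
For any arrangement $\A$, any $H\in\A$ and any $\theta\in D(\A\setminus\{H\})$, the polynomial $\theta(\alpha_H)$ lies in the ideal $(\alpha_H,B(\A,H))$.
\label{terao}
\end{lemma}

\noindent
\textbf{Proof}.
Given $Y\in\A^H$, we may assume that $\alpha_Y=x_2$. The derivations $\theta$, $x_1\partial_{x_1}+x_2\partial_{x_2}$, $\partial_{x_3},\ldots,\partial_{x_\ell}$ lie in $D(\A_Y\setminus\{H\})$. So $Q(\A_Y\setminus\{H\})$ divides their determinant $x_2\theta(x_1)-x_1\theta(x_2)$. Setting $x_1=0$ shows that $\alpha_Y^{|\A_Y|-2}$ divides $\overline{\theta(x_1)}$. The $\alpha_Y$ are pairwise coprime, so (\ref{B}) gives the claim.\owari

\section{Proof of Theorems \ref{MDT} and \ref{MAT2}}

\noindent
\textbf{Proof of Theorem \ref{MDT}}.
Let $p$ be a general point of $X$. By (3), the hyperplanes of $\A$ through $p$ are exactly $H_2,\ldots,H_q$, and by (2) their defining forms are linearly independent. Hence $|\A_Y|=2$ for every $Y\in\A^{H_j}$ containing $p$, and (\ref{B}) shows that $B(\A,H_j)(p)\neq0$.

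For each $j$, let $\eta_j\in D(\A\setminus\{H_j\})$ be given by Lemma \ref{cramer}. Its degree is $d_j-1$ by (1), and
$$
\alpha_j(\eta_j|_p)=B(\A,H_j)(p)\neq0,\qquad \alpha_i(\eta_j|_p)=0\quad(2\le i\le q,\ i\neq j).
$$
So the values of $\eta_2,\ldots,\eta_q$ at $p$ give a basis for $V/X$. Take $\varphi_{q+1},\ldots,\varphi_\ell$ from Lemma \ref{values}, so that their values and that of $\theta_E$ form a basis for $X$. Then the determinant of
$$
\theta_E,\ \eta_2,\ldots,\eta_q,\ \varphi_{q+1},\ldots,\varphi_\ell\ \in D(\A')
$$
does not vanish at $p$. The sum of their degrees is at most
$$
1+\sum_{j=2}^q(d_j-1)+\sum_{i=q+1}^\ell d_i=|\A|-(q-1)=|\A'|.
$$
By Saito's criterion, equality holds and they form a basis for $D(\A')$. In particular, $\deg\varphi_i=d_i$. Replacing each $\eta_j$ by $\alpha_j\eta_j$ gives $\ell$ elements of $D(\A)$ with non-zero determinant and degree sum $|\A|$. They form a basis for $D(\A)$.\owari

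\begin{rem}
Condition (1) entered only through the degrees of the $\eta_j$. So the same proof shows that (2) and (3) alone imply
$$
\sum_{j=2}^q\bigl(|\A|-|\A^{H_j}|\bigr)\ge d_2+\cdots+d_q,
$$
and that equality suffices to give the two bases. Comparing the exponents of $\A$, we then see that (1) holds after renumbering the $H_j$.
\end{rem}

For addition, we refine the rank argument of \cite{ABCHT} by computing the degree of a minor.
\medskip

\noindent
\textbf{Proof of Theorem \ref{MAT2}}.
Put $J:=\{q,\ldots,\ell\}$, and take a basis $\theta_E,\theta_2,\ldots,\theta_\ell$ for $D(\A')$ with $\deg\theta_i=d_i$. For $j\in J$ we have $H_j\notin\A'$ by (3), and $B_j:=B(\A'\cup\{H_j\},H_j)$ has degree $d_j$ by (1). By Lemma \ref{terao},
$$
\theta_i(\alpha_j)\equiv g_{ij}B_j\pmod{\alpha_j}\qquad(2\le i\le\ell,\ j\in J),
$$
where $g_{ij}$ is zero or homogeneous of degree $d_i-d_j$.

Let $p\in X$ lie on no hyperplane of $\A'$. By Saito's criterion, the values of our basis at $p$ span $V$. Since $\theta_E|_p\in X$, the vectors $\theta_2|_p,\ldots,\theta_\ell|_p$ span $V/X$. By (2), this says that the matrix $(g_{ij}(p)B_j(p))$ has rank $|J|$. Hence $\det(g_{ij})_{i\in I,\,j\in J}\neq0$ for some $I\subset\{2,\ldots,\ell\}$ with $|I|=|J|$. This minor is homogeneous of degree
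$$
\sum_{i\in I}d_i-\sum_{j\in J}d_j\le0.
$$
So it is a non-zero constant, and the two sums are equal. After permuting $\theta_i$ of equal degree, we may assume that $I=J$.

The matrix $(g_{ij})_{i,j\in J}$ now has an inverse $(h_{ji})$ over $S$, where $h_{ji}$ is zero or homogeneous of degree $d_j-d_i$. Put
$$
\eta_j:=\sum_{i\in J}h_{ji}\theta_i\quad(j\in J),\qquad
\varphi_i:=\theta_i-\sum_{j\in J}g_{ij}\eta_j\quad(2\le i<q).
$$
Together with $\theta_E$, they form a basis for $D(\A')$ of degrees $1,d_2,\ldots,d_\ell$. For $s\in J$ we have $\eta_j(\alpha_s)\equiv\delta_{js}B_s$ and $\varphi_i(\alpha_s)\equiv0$ modulo $\alpha_s$. Thus $\eta_j\in D(\A\setminus\{H_j\})$ and $\varphi_i\in D(\A)$. Replacing each $\eta_j$ by $\alpha_j\eta_j$ gives $\ell$ elements of $D(\A)$ with non-zero determinant and degree sum $|\A'|+|J|=|\A|$. By Saito's criterion they form a basis for $D(\A)$.\owari

\section{The multiple restriction theorem}

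Lemma \ref{values} is a pointwise form of the generic surjectivity of restriction used in \cite[\S4]{AT}, and it gives MRT in the same way.
\medskip

\noindent
\textbf{Proof of Theorem \ref{MRT}}.
If $\A^X$ is free with the stated exponents, then they add up to $|\A^X|$. Conversely, suppose that $|\A^X|=1+d_{k+2}+\cdots+d_\ell$, and apply Lemma \ref{values} at a general point $p$ of $X$. The restrictions of $\theta_E,\varphi_{k+2},\ldots,\varphi_\ell$ to $X$ are $\dim X$ elements of $D(\A^X)$ whose determinant does not vanish at $p$. The sum of their degrees is at most $|\A^X|$. By Saito's criterion they form a basis for $D(\A^X)$, and $\deg\varphi_i=d_i$ for all $i$.\owari

\end{document}
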